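# The Instanton-Dyon Liquid at Finite Chemical Potential: Massive Quarks and the Absence of Density Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mean-field instanton-dyon liquid at finite chemical potential $\mu$ and quark mass $m$, allowing the chiral and diquark condensates to vary arbitrarily in space. For any $N_c$ and even $N_f<2N_c$, we prove that the equilibrium state is uniform. This excludes chiral density waves, chiral crystals and modulated diquark phases. We obtain the critical line for diquark condensation in closed form and show that the transition is continuous. For light quarks it occurs at $\mu_c\propto\sqrt m$ for every $N_c$.

## 1. Introduction

The instanton-dyon liquid describes the confining phase below $T_c$ as a screened plasma of the constituents of KvBLL calorons [1]. It builds on the ensemble of Diakonov and Petrov [2] and was developed by Liu, Shuryak and Zahed [3,4]. With anti-periodic quarks only the twisted L-dyons carry zero modes, which are known explicitly at finite $\mu$ [5].

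The model was extended to finite $\mu$ in [6]. That work compared constant condensates of massless quarks, using the lowest Matsubara frequencies $\pm\omega_0=\pm\pi T$. It found that the chiral and diquark channels have equal strength and that the diquark phase has the larger pressure. The authors suggested that the liquid may not support chiral density waves. For $N_c>2$ they proposed a first order transition at $\mu=(1-2/N_c)\omega_0$.

Constant condensates were compared earlier in the instanton vacuum, where two colors also favor diquarks at any density [7]. Standing chiral waves compete with pairing in the three-color instanton model [8], and modulated phases occur in Nambu-Jona-Lasinio models [9,10]. These studies test particular spatial profiles. In two-color QCD, positivity of the measure singles out the scalar diquark and forbids modulated pairing [11], while chiral perturbation theory gives a continuous onset for small $m$ and $\mu$ [12]. These arguments do not locate the transition at general $m$, and they do not cover baryon chemical potential for $N_c>2$.

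In this work we determine the equilibrium state of the model of [6] among all spatial profiles, for all $m\ge0$ and $\mu$. For any $N_c$ and even $N_f<2N_c$ we show the following.

1. The state is uniform. Its chiral and diquark amplitudes are unique, except at $m=\mu=0$.
2. Diquarks condense if and only if
$$
m<m_c\equiv4\lambda\int\frac{d^3p}{(2\pi)^3}\,\frac{({\rm Im}\,{\bf T}(p))^2}{|1+\lambda^2{\bf T}(p)^2|^2}.\tag{1}
$$
Here ${\bf T}$ is the hopping amplitude and $\lambda$ is the equilibrium modulus of the pair field, which is independent of $m$ and $\mu$ when $N_f=N_c$.
3. The amplitudes are continuous away from $m=\mu=0$, so there is no first order transition.

The first statement proves the suggestion of [6] and extends it to massive quarks. The third shows that the effective potential does not produce the transition proposed there for $N_c>2$.

Our main tool is a sharp bound on the quark determinant. The idea of squaring a one-body operator and using concavity comes from work on the Falicov-Kimball and Hubbard models [13]. The version given here applies to a non-Hermitian, nonlocal hopping and retains the chiral component of the pair field, which is what the mass term requires.

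In section 2 we set up the action for position dependent pair fields. In section 3 we derive the bound and solve the case $N_c=N_f=2$. Section 4 treats general $N_c$ and $N_f$, and section 5 contains our conclusions. Appendix A completes the proof of the bound, Appendix B establishes convexity and continuity, and Appendix C includes the Coulomb interactions from the moduli.

## 2. Effective action with massive quarks at finite $\mu$

### 2.1 General setting

The ensemble consists of L- and M-dyons and their anti-dyons, weighted by fugacities, moduli determinants and the quark determinant. We use the mean-field scheme of [6]. The holonomy is center symmetric, the fields carrying the classical dyon-anti-dyon interaction are constant, and the quark vertices are evaluated by Wick contraction.

We work in a periodic box of 3-volume $V$ and call $\ln Z/V$ the pressure. Volume averages are denoted by $\langle\cdots\rangle$. We write $\int_p=V^{-1}\sum_p$, which becomes $\int d^3p/(2\pi)^3$ at infinite volume.

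### 2.2 Fermionic determinant at finite $\mu$

For an L-dyon and an $\bar{\rm L}$-anti-dyon with relative U(1) angle $\gamma$, the hopping amplitudes are [6]
$$
{\bf T}_{LR}=e^{i\gamma}{\bf T}-e^{-i\gamma}{\bf T}^*,\qquad
{\bf T}_{RL}=e^{-i\gamma}{\bf T}-e^{i\gamma}{\bf T}^*.\tag{2}
$$
The function ${\bf T}(p)$ is given in Eq. (8) of [6], but we need only its general properties:

- It is even in $p$, continuous in $p$ and $\mu$, and not identically zero.
- It obeys $|{\bf T}(p)|\le C(1+|p|)^{-s}$ with $s>3/2$, locally uniformly in $\mu$.
- ${\rm Im}\,{\bf T}$ vanishes identically only at $\mu=0$.

The box is taken large enough that the non-vanishing conditions hold on its momentum lattice.

The proofs are unchanged if further Matsubara frequencies are retained, provided the amplitudes remain square summable. The label $p$ then includes the frequency, and $\int_p$ includes a sum over it.

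### 2.3 Fermionic fields

By (2), ${\bf T}_{RL}$ is $-{\bf T}_{LR}$ with ${\bf T}$ replaced by ${\bf T}^*$. Quarks and conjugate antiquarks therefore combine into a Pauli-Gürsey multiplet with $2N_f$ components. In $N_f\times N_f$ blocks, define
$$
{\cal T}=\begin{pmatrix}{\bf T}&0\\0&{\bf T}^*\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{3}
$$
Fermionization gives fields $\psi_\pm,\bar\psi_\pm$ at frequencies $\pm\omega_0$, with propagators ${\cal T}$ and ${\cal T}^*$.

A massless L-dyon with angle $\chi$ inserts the product of all components of $e^{-i\chi}\bar\psi_++e^{i\chi}\bar\psi_-$. The contractions that do not depend on $\chi$ form an antisymmetric matrix $\Sigma_{jk}$, the expectation value of $\bar\psi_{+j}\bar\psi_{-k}-\bar\psi_{+k}\bar\psi_{-j}$. A quark mass shifts the factor of each flavor by $m$ [4]. The contracted vertex is then ${\rm Pf}(\Sigma+mJ)$, with the Pfaffian normalized by ${\rm Pf}\,J=1$. Anti-dyons are treated in the same way.

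We couple the bilinears to antisymmetric pair fields through $\bar\psi_+\Lambda\bar\psi_-+\psi_-\bar\Lambda\psi_+$. The Gaussian fermion integral gives
$$
D[\Lambda,\bar\Lambda]=\det\left(1+{\cal T}\Lambda{\cal T}^\dagger\bar\Lambda\right).\tag{4}
$$
Here ${\cal T}$ is diagonal in momentum, while $\Lambda(r)$ and $\bar\Lambda(r)$ are independent bounded functions of position. Their off-diagonal blocks are the scalar and pseudoscalar meson fields. Their diagonal blocks are the diquark fields.

### 2.4 Bosonic fields

Now take $N_c=N_f=2$. We expand $\Lambda=\vec\lambda\cdot\vec\Gamma$ and $\Sigma=\vec\Sigma\cdot\vec\Gamma^*$ in six antisymmetric matrices satisfying
$$
\Gamma_A\Gamma_B^\dagger+\Gamma_B\Gamma_A^\dagger=2\delta_{AB},\qquad
{\rm Pf}(\vec z\cdot\vec\Gamma)=\vec z^{\,2},\qquad \Gamma_1=J.
$$
After a constant shift of $w=w_M-w_L$, the dyon part of the potential in Eq. (32) of [6] reads
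$$
a\,e^{w}+e^{-w}(\vec\Sigma+m\vec e_1)^2-2\vec\lambda\cdot\vec\Sigma,\tag{5}
$$
with $a\propto f_Lf_M$ fixed by the fugacities. At $m=0$, minimizing over $w$ and adding the anti-dyons gives $\alpha|\vec\Sigma|-4\vec\lambda\cdot\vec\Sigma$ with $\alpha=4\sqrt a$, as in [6]. We treat $w$ locally here, following Appendix C of [6], and restore its gradient terms in our Appendix C.

Eliminating $\vec\Sigma$ from (5) gives $ae^w-e^w\vec\lambda^2+2m\lambda_1$. This is a Hubbard-Stratonovich transformation whose real Gaussian variable is $\vec\xi=e^{w/2}\vec\lambda$. The effective action per volume is therefore
$$
F=\Big\langle a\big(e^{\beta w}+e^{\beta\bar w}\big)-\xi^2-\bar\xi^2+\frac m2\,{\rm tr}\big(J^\dagger\Lambda+J\bar\Lambda\big)\Big\rangle+\frac1V\ln D,\tag{6}
$$
$$
\Lambda=e^{-w/2}\,\xi\,U,\qquad \bar\Lambda=e^{-\bar w/2}\,\bar\xi\,\bar U^\dagger.\tag{7}
$$
Here $\xi,\bar\xi\ge0$, and $U,\bar U$ are antisymmetric unitary matrices with unit Pfaffian. For two flavors this is simply the polar form $\xi U=\vec\xi\cdot\vec\Gamma$. In the present case $\beta=1$; other values arise in section 4.

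The fields $\xi,U$ and the phase ${\rm Im}\,w$ are integration variables. The constant mode of the phase enforces equal numbers of L- and M-dyons. The real part $u={\rm Re}\,w$, which we take continuous, only positions the contour. The mean-field pressure is thus the steepest descent value
$$
P=\inf_{u,\bar u}\ \sup\ {\rm Re}\,F,\tag{8}
$$
where the supremum runs over all profiles of $\xi,U,{\rm Im}\,w$ and their anti-dyon partners. The equilibrium state is the configuration that attains it on the optimal contour. This extends to arbitrary profiles the rule of [6], which minimizes over $w$ and selects the largest pressure.

## 3. Equilibrium state

### 3.1 Bound on the determinant

In this subsection $N_f$ is arbitrary and $\Lambda,\bar\Lambda$ are any antisymmetric fields. Define their mean square and their mean chiral component by
$$
\rho=\frac{\langle{\rm tr}(\Lambda\Lambda^\dagger+\bar\Lambda\bar\Lambda^\dagger)\rangle}{4N_f},\qquad
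\sigma=\frac{{\rm Re}\,\langle{\rm tr}(J^\dagger\Lambda+J\bar\Lambda)\rangle}{4N_f}.\tag{9}
$$
The Cauchy-Schwarz inequality gives $\sigma^2\le\rho$. We will show that
$$
\frac1V\ln|D[\Lambda,\bar\Lambda]|\le\Phi(\rho,\sigma)\equiv N_f\int_p\ln R(p),\tag{10}
$$
$$
R=(1+\rho|{\bf T}|^2)^2-4\sigma^2({\rm Im}\,{\bf T})^2.\tag{11}
$$
When $D\neq0$, equality requires constant fields. The function $\Phi$ is the quark potential found for constant fields in [6], so (10) says that this potential bounds every modulated configuration.

Write
$$
D=\det(1+K),\qquad K=\begin{pmatrix}0&{\cal T}\Lambda\\-{\cal T}^\dagger\bar\Lambda&0\end{pmatrix}.
$$
Then $|D|^2$ is the determinant of the non-negative operator
$$
H=(1+K)(1+K)^\dagger=
\begin{pmatrix}
1+{\cal T}\Lambda\Lambda^\dagger{\cal T}^\dagger&{\cal T}\Lambda-\bar\Lambda^\dagger{\cal T}\\
\Lambda^\dagger{\cal T}^\dagger-{\cal T}^\dagger\bar\Lambda&1+{\cal T}^\dagger\bar\Lambda\bar\Lambda^\dagger{\cal T}
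\end{pmatrix}.\tag{12}
$$
A momentum cutoff is understood and is removed in Appendix A.

We use two facts about non-negative matrices [14]. The determinant is at most the product of the determinants of the diagonal blocks (Fischer's inequality), and $\ln\det$ is concave.

At each momentum $p$, pair the component $j$ in the first block row of (12) with the component $j'=j\pm N_f$ in the second. This gives $2N_f$ diagonal blocks of size $2\times2$. Since they are diagonal in momentum, they contain only volume averages of the fields. Their diagonal entries are
$$
1+|{\bf T}|^2\langle(\Lambda\Lambda^\dagger)_{jj}\rangle,\qquad
1+|{\bf T}|^2\langle(\bar\Lambda\bar\Lambda^\dagger)_{j'j'}\rangle .
$$
For $f\le N_f$, let $s_f=\langle\Lambda_{f,f+N_f}\rangle$ and $t_f=\langle(\bar\Lambda^\dagger)_{f,f+N_f}\rangle$. By antisymmetry, the upper off-diagonal entries for $j=f$ and $j=f+N_f$ are
$$
s_f{\bf T}-t_f{\bf T}^*\qquad\text{and}\qquad t_f{\bf T}-s_f{\bf T}^*.
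$$
Their sum is $2i(s_f+t_f)\,{\rm Im}\,{\bf T}$. The mean of the $2N_f$ blocks is therefore
$$
\begin{pmatrix}1+\rho_1|{\bf T}|^2&2iz\,{\rm Im}\,{\bf T}\\-2iz^*\,{\rm Im}\,{\bf T}&1+\rho_2|{\bf T}|^2\end{pmatrix},
\qquad z=\frac1{2N_f}\sum_f(s_f+t_f),\tag{13}
$$
with $\rho_1+\rho_2=2\rho$ and ${\rm Re}\,z=\sigma$. Its determinant is at most $R(p)$. Fischer's inequality, followed by concavity, gives $|D|^2\le\prod_pR(p)^{2N_f}$, which is (10). The equality case is treated in Appendix A.

For even $N_f$ the bound is attained at every allowed $(\rho,\sigma)$. Let $\epsilon$ be a real antisymmetric orthogonal $N_f\times N_f$ matrix, and set
$$
\Lambda=\bar\Lambda^\dagger=\lambda(\cos\theta\,J+\sin\theta\,E),\qquad E={\rm diag}(\epsilon,-\epsilon),\tag{14}
$$
with $\lambda^2=\rho$ and $\lambda\cos\theta=\sigma$. Since $JE^\dagger+EJ^\dagger=0$, the matrix $\Lambda/\lambda$ is unitary. Its Pfaffian is $\pm1$ and continuous in $\theta$, hence equal to 1. Because $E$ commutes with ${\cal T}$, the operator $H$ is a direct sum of identical blocks (13) at each $p$, with $\rho_1=\rho_2=\rho$ and $z=\sigma$. Every inequality above is then an equality.

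Finally, $R$ factorizes:
$$
R=\big(1+\rho|{\bf T}|^2+2\sigma\,{\rm Im}\,{\bf T}\big)\big(1+\rho|{\bf T}|^2-2\sigma\,{\rm Im}\,{\bf T}\big).\tag{15}
$$
Both factors are affine in $(\rho,\sigma)$ and non-negative on the convex set $\sigma^2\le\rho$. Hence $\Phi$ is concave. It is strictly concave along any segment on which $\rho$ varies, and along every segment if $\mu\ne0$.

### 3.2 Effective potential

On a constant contour $u=\bar u=\ln y$, Eq. (7) gives $\langle\xi^2+\bar\xi^2\rangle=2y\rho$. Using (10) and ${\rm Re}\,e^{\beta w}\le y^\beta$, every configuration on this contour satisfies
$$
{\rm Re}\,F\le\Omega(y;\rho,\sigma)\equiv2ay^\beta-2y\rho+2N_fm\sigma+\Phi(\rho,\sigma).\tag{16}
$$
The uniform state (14), with real $w,\bar w$, saturates this inequality.

For $N_c=N_f=2$, define
$$
h(\rho)=\max_{\sigma^2\le\rho}\big[4m\sigma+\Phi(\rho,\sigma)\big].
$$
This function is strictly increasing and strictly concave. Choose $2y>0$ to be the slope of a supporting line of $h$ at $\rho=a$. Then (16) gives
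$$
{\rm Re}\,F\le2y(a-\rho)+h(\rho)\le h(a),
$$
so $P\le h(a)$.

Conversely, take any contour $u(r),\bar u(r)$. Set the phases to zero and choose $\xi=e^{u/2}\sqrt a$ and $\bar\xi=e^{\bar u/2}\sqrt a$. The terms $ae^w-\xi^2$ then cancel pointwise, and the pair fields can be taken to be (14) with $\rho=a$ and the maximizing $\sigma$. Thus the supremum on every contour is at least $h(a)$. We conclude that
$$
P=\max_{|\sigma|\le\lambda}\big[4m\sigma+\Phi(\lambda^2,\sigma)\big],\qquad\lambda=\sqrt a=\frac\alpha4 .\tag{17}
$$

Any equilibrium configuration must saturate (10), so it is constant in space. This excludes modulations of the modulus, phase or flavor orientation of either condensate, in one, two or three dimensions. Appendix A shows that the loss of pressure for a periodic modulation persists at infinite volume.

### 3.3 Gap equation

At $\mu=0$ and $m>0$, the maximum in (17) is at $\sigma=\lambda$. At $\mu\ne0$ the function being maximized is strictly concave, and an interior maximum satisfies
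$$
m=4\sigma\int_p\frac{({\rm Im}\,{\bf T})^2}{(1+\lambda^2|{\bf T}|^2)^2-4\sigma^2({\rm Im}\,{\bf T})^2}.\tag{18}
$$
The right side increases strictly from zero as $\sigma$ goes from $0$ to $\lambda$. At $\sigma=\lambda$ the denominator is $|1+\lambda^2{\bf T}^2|^2$, so the limiting value is the $m_c$ of Eq. (1), which may be infinite.

There are therefore exactly two phases:

- For $m\ge m_c$, $\sigma=\lambda$ and there is no diquark condensate.
- For $m<m_c$, $\sigma$ is the unique root of (18) and the diquark amplitude is $\Delta=\sqrt{\lambda^2-\sigma^2}>0$.

In the normalization of [6], the condensates are $\langle\bar qq\rangle/T=-2\sigma$ and $|\langle qq\rangle|/T=2\Delta$. They coexist throughout the paired phase when $m>0$, and $\Delta$ vanishes continuously at its boundary. At $m=0$ we recover the pure diquark state of [6], now as the maximum over all profiles.

### 3.4 Light quarks

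Suppose that ${\rm Im}\,{\bf T}=\mu\,\tau(p)+o(\mu)$ in mean square, with $\tau\not\equiv0$. The explicit factor of $\mu$ is visible in Eq. (8) of [6]. Let ${\bf T}_0$ and $\lambda_0$ denote the values at $m=\mu=0$. As $m,\mu\to0$, the denominator in (18) tends uniformly to $(1+\lambda_0^2{\bf T}_0^2)^2$. To leading order,
$$
\cos\theta=\min\Big(1,\frac{\mu_c^2}{\mu^2}\Big),\qquad
\mu_c^2=\frac m{4\lambda_0I},\qquad
I=\int_p\frac{\tau^2}{(1+\lambda_0^2{\bf T}_0^2)^2}.\tag{19}
$$
This is the rotation of the condensate known from chiral perturbation theory [12]. It takes the form $\mu_c=m_\pi/2$ upon identifying $m_\pi^2=m/(\lambda_0I)$. Equations (1) and (18) extend it to arbitrary $m$ and $\mu$ within the model.

## 4. Generalization to $SU_c(N_c)\times SU_f(N_f)$

With $x=N_f/N_c$, the dyon term in the potential of [6] is $\alpha|\Sigma|^x$. We normalize $\Sigma$ so that its coupling to the pair field is $2N_f\lambda\Sigma$, which only rescales $\alpha$. We take $x<2$, the range in which the liquid breaks chiral symmetry [4]. Then
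$$
\frac\alpha2|\Sigma|^x=\min_w\Big[a\,e^{\beta w}+\frac{N_f^2}4e^{-w}|\Sigma|^2\Big],\qquad\beta=\frac x{2-x},\tag{20}
$$
which defines $a>0$. Shifting $\Sigma$ by the mass and eliminating it gives (6) and (7) with this value of $\beta$.

For two flavors $\beta=1/(N_c-1)$, and $ae^{\beta w}$ is the contribution of the $N_c-1$ types of M-dyon. For $N_f>2$, Eq. (7) assigns a common local modulus to all flavors, as in [6]. That modulus and the orientation $U\in SU(2N_f)/Sp(2N_f)$ are arbitrary functions of position.

Let $N_f$ be even. By (14) and (16), the supremum on the constant contour $y$ is $2ay^\beta+g(y)$, where
$$
g(y)=\max_{\sigma^2\le\rho}\big[\Phi(\rho,\sigma)+2N_fm\sigma-2y\rho\big].\tag{21}
$$
The maximum exists because $\Phi\le2N_f\int_p\ln(1+\rho|{\bf T}|^2)=o(\rho)$. By (15) the maximizing $\rho$ is unique. So is $\sigma$, unless $m=\mu=0$.

Appendix B shows that no other contour gives a smaller supremum than the best constant one, and that $g$ is convex in $\ln y$. Hence
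$$
P=\min_{y>0}\ \max_{\sigma^2\le\rho}\ \Omega(y;\rho,\sigma).\tag{22}
$$
The function $2ay^\beta+g(y)$ is strictly convex in $\ln y$. It diverges as $y\to\infty$ because $g\ge0$, and as $y\to0$ because $\Phi(\rho,0)$ is unbounded. The minimizing $y$ is therefore unique. As in section 3, equality in (10) forces the equilibrium fields to be uniform.

Since $g'(y)=-2\rho$, the minimum satisfies
$$
n_L\equiv y\rho=a\beta y^\beta,\tag{23}
$$
where $n_L$ is the density of L-dyons. For $x=1$ this fixes $\rho=a$.

At the equilibrium value $\lambda=\sqrt\rho$, the maximization over $\sigma$ is the one solved in section 3.3, because the overall factor $N_f$ drops out. The criterion (1) and the gap equation (18) therefore hold for every $N_c$. The remaining gap equation is
$$
n_L=N_f\int_p\frac{\lambda^2|{\bf T}|^2(1+\lambda^2|{\bf T}|^2)}{R}\qquad(m<m_c),\tag{24}
$$
$$
n_L=N_f\Big[\frac{m\lambda}2+{\rm Re}\int_p\frac{\lambda^2{\bf T}^2}{1+\lambda^2{\bf T}^2}\Big]\qquad(m\ge m_c).\tag{25}
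$$

Appendix B also shows that $\lambda$ is continuous in $(m,\mu)$, and that $\sigma$ and $\Delta$ are continuous away from the origin. There is thus no first order transition, and (19) holds for every $N_c$.

In particular, the onset tends to zero in the chiral limit. The threshold $(1-2/N_c)\omega_0$ of [6] was obtained by separately requiring the creation of the $N_c-2$ unpaired quarks of a baryon. Our result shows that the effective potential contains no such threshold. Producing one would require additional dynamics, for instance color neutrality, since the diquark is colored for $N_c>2$.

For odd $N_f\ge3$ the bound (16) still holds, and it is attained by the chiral state $\Lambda=\bar\Lambda^\dagger=\lambda J$. This suffices to find the boundary of the chiral phase. Let $(y,\lambda)$ solve (23) and (25).

- If $m\ge m_c$, set $\kappa=N_f(m-m_c)/\lambda\ge0$. The function $\Omega+\kappa(\rho-\sigma^2)$ is concave in $(\rho,\sigma)$ and stationary at $(\lambda^2,\lambda)$. The chiral state therefore maximizes ${\rm Re}\,F$ over all profiles on its contour.
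- If $m<m_c$, rotating two of the flavors as in (14) raises the pressure.

The line (1) thus also applies to odd $N_f$, including $N_c=N_f=3$. We have not determined the paired state in that case, because one flavor cannot pair and the bound is not attained by (14).

## 5. Conclusions

We have found the equilibrium state of the mean-field instanton-dyon liquid at finite $\mu$ and $m$ without a spatial ansatz. The quark determinant of any configuration is bounded by that of a uniform one with the same mean square field and the same mean chiral component. For even $N_f<2N_c$ this excludes density waves and reduces the model to a finite-dimensional problem with a unique solution. Diquarks condense continuously along the line (1). The conclusions do not depend on the detailed shape of the hopping or on the number of Matsubara frequencies retained.

These are results about the mean-field model at fixed center symmetric holonomy. They do not include fluctuations, modulations of the classical dyon-anti-dyon fields, or color neutrality. The paired phase for odd $N_f$ remains open.

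## Appendix A: Removal of the cutoff and the case of equality

The operators ${\cal T}\Lambda$ and ${\cal T}^\dagger\bar\Lambda$ are Hilbert-Schmidt. For example,
$$
\|{\cal T}\Lambda\|_2^2=\langle{\rm tr}\,\Lambda\Lambda^\dagger\rangle\sum_p|{\bf T}(p)|^2.
$$
Their product is trace class, so (4) is a Fredholm determinant. It is continuous in the trace norm and obeys $|D|\le\exp(\|{\cal T}\Lambda\|_2\|{\cal T}^\dagger\bar\Lambda\|_2)$ [15].

Let $\Pi$ project on a finite set of momenta, and put $D_\Pi=\det(1+\Pi K\Pi)$. Then $D_\Pi\to D$ as $\Pi\to1$. On the range of $\Pi$,
$$
|D_\Pi|^2=\det\big[\Pi(1+K)\Pi(1+K)^\dagger\Pi\big]\le\det(\Pi H\Pi).
$$
The argument of section 3.1 applies to the finite matrix $\Pi H\Pi$, and the limit gives (10).

Now suppose $D\ne0$. Let two of the $2\times2$ blocks, $B$ and $B'$, be connected by a matrix element $X\neq0$ of $H$. Keep them together when applying Fischer's inequality. By the Schur complement formula, their joint determinant is at most
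$$
\det B\,\det B'\left(1-\frac{|X|^2}{\|B\|\,\|B'\|}\right).\tag{26}
$$
The last factor is less than one and independent of the cutoff. Equality in (10) therefore requires all such elements to vanish. In terms of Fourier coefficients, this implies
$$
{\cal T}_j(p)\,\Lambda_{jk}(q)=(\bar\Lambda^\dagger)_{jk}(q)\,{\cal T}_k(p-q)\qquad\text{for all }p\text{ and }q\ne0.\tag{27}
$$
Summing the squared moduli over $p$ shows that the two Fourier coefficients have equal modulus. If they are nonzero, then $|{\bf T}(p)|=|{\bf T}(p-q)|$ for all $p$. This is impossible for a nonzero square summable function. Hence $\Lambda$ and $\bar\Lambda$ are constant.

Finally, consider a fixed non-constant periodic configuration in a sequence of commensurate boxes. The same argument, with an integral over $p$, shows that (27) fails for some $q,j,k$. By continuity it fails on a closed ball of momenta with diameter less than $|q|$. The pairs $(p,p-q)$ from this ball are disjoint, and each supplies a factor (26) bounded away from one. Their number is proportional to $V$, so the deficit in (10) stays positive as $V\to\infty$.

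## Appendix B: Convexity and continuity

Let ${\cal M}[u,\bar u]$ be the supremum in (8), with $N_f$ even. Take two contours $(u_0,\bar u_0)$ and $(u_1,\bar u_1)$. At fixed $\xi,\bar\xi,U,\bar U$ and real $\varphi,\bar\varphi$, consider $e^{VF}$ as a function of a complex number $\zeta$, where
$$
w=u_0+\zeta(u_1-u_0)+i\varphi,\qquad\bar w=\bar u_0+\zeta(\bar u_1-\bar u_0)+i\bar\varphi .
$$
This function is entire, and by Appendix A it is bounded on the strip $0\le{\rm Re}\,\zeta\le1$. Changing ${\rm Im}\,\zeta$ only changes the phases, which are included in the supremum. Its modulus on the two edges is therefore at most $e^{V{\cal M}[u_0,\bar u_0]}$ and $e^{V{\cal M}[u_1,\bar u_1]}$. Hadamard's three-lines theorem, followed by the supremum over the fixed fields, shows that ${\cal M}$ is convex.

The functional ${\cal M}$ is also translation invariant. As a supremum of continuous functions, it is lower semicontinuous under uniform convergence. Averaging over translations gives
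$$
{\cal M}[u,\bar u]\ge{\cal M}[\langle u\rangle,\langle\bar u\rangle].
$$

For constant $u\ne\bar u$, use as a trial configuration the $\xi,U$ that are optimal at the mean $(u+\bar u)/2$, choosing $\sigma\ge0$. The determinant depends only on $u+\bar u$, while $e^{\beta u}$ and $e^{-u/2}$ are convex. Replacing both values by their mean therefore cannot increase ${\cal M}$. This proves (22). The same reasoning applies to ${\cal M}_0={\cal M}|_{a=0}$ and shows that $g$ is convex in $\ln y$.

For continuity, let $m_k\to m$ and ${\bf T}_k\to{\bf T}$ in $L^2$. This covers changes of $\mu$. It also covers $V\to\infty$, if the amplitudes on the momentum lattice are regarded as step functions. We use four observations.

1. For $\sigma^2<\rho$ we have $R\ge(1-\sigma^2/\rho)(1+\rho|{\bf T}|^2)^2$ and $|\ln R|\le C|{\bf T}|^2$. Hence $\Phi_k\to\Phi$ at each such point.
2. Fatou's lemma, applied to $2\rho|{\bf T}|^2-\ln R\ge0$, gives $\limsup\Phi_k(\rho_k,\sigma_k)\le\Phi(\rho,\sigma)$ along any convergent sequence of allowed points.
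3. Boundary values of $\Phi$ are limits of interior values, by monotone convergence.
4. The estimate $\Phi_k\le o(\rho)$ is uniform in $k$. The maximizers in (21) thus stay bounded when $y$ stays away from zero.

It follows that $g_k\to g$ pointwise and that limits of maximizers are maximizers, also when $y_k\to y>0$. The convex functions $2ay^\beta+g_k$ of $\ln y$ converge to one with a unique minimum, so their minimizers converge. Uniqueness of $\rho$, and of $\sigma$ away from $m=\mu=0$, gives the stated continuity.

## Appendix C: Coulomb interactions from the moduli

We show that for $N_f=2$ and any $N_c$ the result is unchanged when the gradient terms of the moduli fields are kept. Let $n_i(r)$ be the dyon densities, with $i=N_c$ denoting the L-dyon. Neutrality requires equal averages $\langle n_i\rangle$.

In the mean-field action of [2,6], the equations for the $w$ fields determine the potentials
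$$
v_i(r)=-\frac1T\sum_jA_{ij}\int d^3r'\,\frac{n_j(r')}{|r-r'|},
$$
where $A$ is the affine Cartan matrix of $SU(N_c)$. The weight $4\pi/N_c$ of each dyon is replaced by $4\pi/N_c+v_i$. For profiles on which these weights are positive, the pressure acquires the term
$$
W[n]=\sum_i\Big\langle n_i\ln\Big(1+\frac{N_cv_i}{4\pi}\Big)\Big\rangle\le\frac{N_c}{4\pi}\sum_i\langle n_iv_i\rangle\le0.\tag{28}
$$
The last step uses the positivity of the Coulomb kernel and $A\ge0$. Equality holds only if all the $n_i(r)$ coincide.

The L-dyon fugacity is $e^{-u}$. At fixed L and $\bar{\rm L}$ densities, these dyons and the quarks contribute the Legendre transform
$$
Q=\inf_{u,\bar u}\big\{{\cal M}_0[u,\bar u]+\langle un_L+\bar u\bar n_L\rangle\big\}.
$$
The full pressure is the supremum over neutral density profiles of
$$
Q+W[n]+W[\bar n]+\sum_{i<N_c}\Big\langle n_i\Big(1-\ln\frac{n_i}{a\beta}\Big)+\bar n_i\Big(1-\ln\frac{\bar n_i}{a\beta}\Big)\Big\rangle.\tag{29}
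$$

For an upper bound, use (28) and choose $u=\bar u=\ln y$, with $y$ the minimizer in (22). Neutrality gives $\langle n_L\rangle=\beta\sum_{i<N_c}\langle n_i\rangle$. The remaining local maximization has the unique solution $n_i=a\beta y^\beta$ and yields $2ay^\beta+g(y)=P$.

Conversely, take all densities equal to $a\beta y^\beta$. Then $W=0$. By Appendix B and (23), the infimum defining $Q$ is attained at $u=\bar u=\ln y$, and (29) equals $P$.

The pressure is therefore unchanged, and both the dyon densities and the pair fields are uniform in equilibrium.
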